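\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}

\begin{document}

\title{A greedy proof of stability for large forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Nikiforov's extension of the
Erd\H{o}s--Simonovits stability theorem: a graph of order $n$ with almost as
many edges as the $r$-partite Tur\'an graph is close to that graph, unless it
contains a complete $(r+1)$-partite graph with $r$ parts of size
$\lfloor c\ln n\rfloor$ and one of size $\lceil n^{1-\sqrt c}\rceil$. The
original range of parameters and the original bounds are retained.

We build cliques greedily, each time taking a vertex of nearly top degree rank
in the current common neighborhood. If one such attempt gets stuck, it reveals
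the Tur\'an structure. If none does, many attempts run side by side yield the
$(r+1)$-partite subgraph.\medskip

\textbf{Keywords: }\textit{stability; degree majorization; complete
multipartite subgraph; Tur\'an graph}
\end{abstract}

As usual, $T_r(n)$ denotes the Tur\'an graph with $n$ vertices and $r$ parts,
and $K_r(s_1,\ldots,s_r)$ the complete multipartite graph whose parts have
$s_1,\ldots,s_r$ vertices. Erd\H{o}s \cite{Erd66,Erd68} and Simonovits
\cite{Sim68} described the nearly extremal graphs for any fixed forbidden
subgraph:\medskip

\emph{If $F$ has chromatic number $r+1\geq3$, then an $F$-free graph with $n$
vertices and $(1-1/r-o(1))n^2/2$ edges becomes $T_r(n)$ after $o(n^2)$ edges
are added or deleted.}\medskip

Nikiforov \cite{NikStab} made this explicit and let the forbidden graph grow
with $n$. The purpose of this note is a simpler proof of his theorem.

\begin{theorem}[Nikiforov]\label{th1}
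Suppose that $r\geq2$, $1/\ln n<c<r^{-3(r+14)(r+1)}$ and
$0<\varepsilon<r^{-24}$. For every graph $G$ with $n$ vertices and at least
$(1-1/r-\varepsilon)n^2/2$ edges, one of the following holds:

(a) $K_{r+1}\bigl(\lfloor c\ln n\rfloor,\ldots,\lfloor c\ln n\rfloor,
\lceil n^{1-\sqrt c}\rceil\bigr)\subset G$;

(b) fewer than $\bigl(\varepsilon^{1/3}+c^{1/(3r+3)}\bigr)n^2$ additions and
deletions of edges turn $G$ into a copy of $T_r(n)$.
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] The proof in \cite{NikStab} rests on two earlier theorems: the
stability theorem for joints of Bollob\'as and Nikiforov \cite{BoNi}, and
Nikiforov's theorem \cite{NikCl} that many cliques force a large complete
multipartite subgraph. (In the arXiv statement of Theorem~\ref{th1}, the letter
$\delta$ in the number of edges should read $\varepsilon$.)

\item[-] The shortest earlier route that we know uses the supersaturation
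theorem of Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh
\cite[Theorem~1.2]{BBCLMS}. Following a suggestion of Samotij, they deduce from
it stability for a fixed $F$; combined with \cite{NikCl}, it gives a result of
the same form as Theorem~\ref{th1}, with other constants. This takes one
induction, based on H\"older's inequality, to count the $(r+1)$-cliques, and a
second one, with a deletion procedure at every step, to assemble them. The
recent alternative to \cite{NikCl} by Fox, Wigderson and Zhou \cite{FWZ} is
stronger quantitatively, but longer.

\item[-] Our proof uses none of these theorems, but it borrows two arguments.
Lemma~\ref{stuck} is F\"uredi's analysis \cite{Fur} of the degree majorization
algorithm of Erd\H{o}s \cite{Erd70}, with an error term added.
Lemma~\ref{free} uses the double count of K\H{o}v\'ari, S\'os and Tur\'an
\cite{KST} and Nikiforov's device \cite{NikCl,NikH} of carrying disjoint
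cliques along inside a complete multipartite graph.

\item[-] What appears to be new is the way the two are joined. We let the
algorithm choose any of the $\lceil n/h\rceil$ vertices of largest degree,
where $h$ is a parameter. This hardly affects F\"uredi's estimate, and it
directly supplies the linearly many extensions that Nikiforov's device needs.
Thus we do not estimate the number of cliques, pass to large minimum degree, or
run any deletion procedure.
\end{itemize}

\bigskip

The proof needs one definition and two lemmas. Fix integers $r\geq2$ and
$h\geq1$, and a graph $G$ on a set $V$ of $n$ vertices. We use:

- $N(v)$ for the neighborhood of $v$, and $d(v,W)$ for $|N(v)\cap W|$;

- $e(W)$ for the number of edges inside $W$, and $e(G)$ for $e(V)$;

- $e(U,W)$ for the number of edges between disjoint sets $U$ and $W$.\bigskip

Call a vertex $v\in W$ \emph{high in} $W$ if fewer than $n/h$ vertices $x\in W$
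satisfy $d(x,W)>d(v,W)$. Given a sequence of vertices $(v_1,\ldots,v_k)$, put
\[
W_0=V,\qquad W_i=W_{i-1}\cap N(v_i)\quad(1\leq i\leq k).
\]
The sequence is \emph{greedy} if each $v_i$ is high in $W_{i-1}$, and
\emph{stuck} if it is greedy and $|W_k|<n/h$. The empty sequence is greedy and
not stuck.

A vertex \emph{extends} a greedy sequence if it is high in $W_k$. Such a vertex
is adjacent to all terms of the sequence, and appending it gives another greedy
sequence. A greedy sequence that is not stuck is extended by at least $n/h$
vertices: take the $\lceil n/h\rceil$ vertices of largest degree in $G[W_k]$,
breaking ties arbitrarily.

\begin{lemma}\label{stuck}
Let $e(G)\geq(1-1/r-\varepsilon)n^2/2$ with $\varepsilon\geq0$, and put
$\beta=\varepsilon+3/h$. If some sequence of length at most $r$ is stuck, then
$G$ differs from a copy of $T_r(n)$ in at most
$\bigl(3\beta+\sqrt{r\beta}+r/n\bigr)n^2/2$ edges.
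\end{lemma}

\begin{proof}
Let $(v_1,\ldots,v_k)$ be stuck, where $1\leq k\leq r$. Partition $V$ into
\[
V_i=W_{i-1}\setminus W_i\quad(i<k),\qquad V_k=W_{k-1},\qquad
V_i=\varnothing\quad(k<i\leq r),
\]
and let $U_i=V_{i+1}\cup\cdots\cup V_r$. For $i\leq k$ we have
$W_{i-1}=V_i\cup U_i$ and
\[
d(v_i,W_{i-1})=|W_i|\leq|U_i|+n/h,
\]
because $W_i=U_i$ for $i<k$ and $|W_k|<n/h$. As $v_i$ is high in $W_{i-1}$,
fewer than $n/h$ vertices of $V_i$ have more than $|U_i|+n/h$ neighbors in
$W_{i-1}$, and these have at most $|U_i|+|V_i|$. Hence
\[
2e(V_i)+e(V_i,U_i)=\sum_{x\in V_i}d(x,W_{i-1})\leq|V_i||U_i|+2|V_i|n/h.
\]
Let $K$ be the complete multipartite graph with parts $V_1,\ldots,V_r$, and let
$I=\sum_i e(V_i)$. Summing over $i\leq k$ gives
\begin{equation}\label{maj}
e(G)+I\leq e(K)+2n^2/h.
\end{equation}

Put $D=\sum_{i=1}^r(|V_i|-n/r)^2$, so that $e(K)=(1-1/r)n^2/2-D/2$ and
$e(K)-e(G)\leq(\varepsilon n^2-D)/2$. There are $I$ edges of $G$ outside $K$,
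and $e(K)-e(G)+I$ edges of $K$ outside $G$. By (\ref{maj}), the number of edges
in which $G$ and $K$ differ is
\[
e(K)-e(G)+2I\leq3\bigl(e(K)-e(G)\bigr)+4n^2/h\leq\tfrac32(\beta n^2-D).
\]
So this number is at most $3\beta n^2/2$; since it is nonnegative, also
$D\leq\beta n^2$.

Finally, let $t_1,\ldots,t_r$ be the part sizes of $T_r(n)$. We turn $K$ into
$T_r(n)$ by moving $\frac12\sum_i\bigl||V_i|-t_i\bigr|$ vertices between parts.
By $|t_i-n/r|<1$ and the Cauchy--Schwarz inequality, this is at most
$(\sqrt{rD}+r)/2\leq(\sqrt{r\beta}\,n+r)/2$ vertices, and each move changes
fewer than $n$ edges.
\end{proof}

\begin{lemma}\label{free}
Let $s\geq1$ be an integer with $4^{h^{r+1}s}\leq n$. If no sequence of length
at most $r$ is stuck, then $K_{r+1}(s,\ldots,s,t)\subset G$ for some
$t\geq2^{-hs}n$.
\end{lemma}

\begin{proof}
Put $q_k=h^{r+1-k}s$. A \emph{$k$-array} is a $q_k\times k$ array of vertices
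in which every row is a greedy sequence, no column has a repeated entry, and
any two entries in different columns are adjacent. We start with the $0$-array,
which consists of $q_0$ empty rows.

Suppose we have a $k$-array with $0\leq k\leq r$. Put $p=q_{k+1}$, so that
there are $hp$ rows, and let $m(v)$ be the number of rows that $v$ extends. No
row is stuck, so $\sum_v m(v)\geq hp\cdot n/h=pn$. Since
$\binom mp\geq m-p+1$ for every integer $m\geq0$,
\[
\sum_{v\in V}\binom{m(v)}{p}\geq pn-(p-1)n=n.
\]
The left side counts the pairs formed by a set of $p$ rows and a vertex
extending all of them. There are at most $2^{q_k}$ sets of rows, so for some
$p$ rows the set $B$ of vertices extending all of them has
$|B|\geq2^{-q_k}n$. Discard the other rows. Every vertex of $B$ is adjacent to
every remaining entry.

If $k<r$, note that $|B|\geq2^{q_0}\geq p$. Appending distinct vertices of $B$
to the $p$ rows gives a $(k+1)$-array. We therefore reach $k=r$, where $p=s$
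and $|B|\geq2^{-hs}n$. The $r$ columns and $B$ are then completely joined to
one another, hence disjoint, and they are the required parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $s=\lfloor c\ln n\rfloor\geq1$, $\gamma=c^{1/(r+1)}$ and
$\eta=\varepsilon^{1/3}+\gamma^{1/3}$; the bound in \emph{(b)} is $\eta n^2$.
The hypotheses give
\[
r\eta<2r^{-7}\leq1/64,\qquad 1/n<c<\gamma<\varepsilon+\gamma\leq\eta^3.
\]
In particular $\gamma<1/6$, so we can choose an integer $h$ with
$1/(3\gamma)\leq h\leq1/(2\gamma)$.

Suppose first that no sequence of length at most $r$ is stuck. We have
\[
h^{r+1}s\leq2^{-r-1}\ln n\leq\log_4n,\qquad
hs\leq c^{r/(r+1)}\ln n\leq\sqrt c\,\ln n.
\]
Thus Lemma~\ref{free} applies and gives $t\geq n^{1-\sqrt c}$, which is
\emph{(a)}.

Otherwise Lemma~\ref{stuck} applies, with
$\beta\leq\varepsilon+9\gamma\leq9\eta^3$. Now \emph{(b)} follows from
\[
3\beta+\sqrt{r\beta}+r/n\leq
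\bigl(27\eta^2+3\sqrt{r\eta}+r\eta^2\bigr)\eta<\eta,
\]
and the theorem is proved.
\end{proof}

\subsubsection*{Concluding remark}

The same argument gives slightly more:

- The upper bounds on $c$ and $\varepsilon$ were used only to get
$r\eta<1/64$. They can therefore be relaxed to $c<(128r)^{-3(r+1)}$ and
$\varepsilon<(128r)^{-3}$.

- By (\ref{maj}), whose proof needs no assumption on $e(G)$, a graph with more
than $(1-1/r+4/h)n^2/2$ edges has no stuck sequence of length at most $r$. So
Lemma~\ref{free} also yields the Erd\H{o}s--Stone theorem, with parts of
logarithmic size as in the version of Bollob\'as and Erd\H{o}s \cite{BoEr}.

\end{document}
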